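# A short proof that the winding order gives a simple dimension group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi proved that, for an inverse limit of directed graphs satisfying the Simplicity Condition, the winding order on the Bruschlinsky group equals the standard order and makes the group a simple dimension group. We give a short, self-contained proof. The equality of the orders comes from rounding one approximation of accuracy 1/4. The dimension group is exhibited directly, by changing each entry of the telescoped adjacency matrices by at most 1. Riesz interpolation and the Effros–Handelman–Shen theorem are not needed.

## 1. The theorem

**Spaces.** A *graph* is a finite directed graph in which every vertex has an incoming and an outgoing edge. Loops and multiple edges are allowed. Each edge is parametrized as $e(t)$, $0\le t\le1$. Consider an inverse limit
$$X=\varprojlim\big(X_1\xleftarrow{f_1}X_2\xleftarrow{f_2}\cdots\big)$$
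of graphs with vertex sets $V_k$, edge sets $E_k$ and projections $\pi_k\colon X\to X_k$. Each $f_k$ sends vertices to vertices, preserves orientation, and is locally injective on open edges. Thus it stretches each edge over a nonempty directed edge path. Write $f_{kl}\colon X_l\to X_k$ for the composite maps. The *Simplicity Condition* is:

> **(S)** For each $k$ there is $l>k$ such that $f_{kl}$ maps every edge of $X_l$ onto $X_k$.

A curve in $X$ is *directed* if all its projections follow the directions of the edges. Yi assumes in addition that $X$ is an oriented branched matchbox manifold, whose orientation directs the edges [Y, Proposition 2.11]. His orientation-preserving curves are then our directed curves. We do not need the charts.

**The winding order.** Let $\mathbb T=\mathbb R/\mathbb Z$, and write $\bar g$ for the reduction mod 1 of a real function $g$. All maps between spaces are continuous. The *Bruschlinsky group* of a compact space $K$ is
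$$\mathrm{Br}(K)=C(K,\mathbb T)\big/\{\bar g: g\in C(K,\mathbb R)\}.$$
Call $\phi\colon X\to\mathbb T$ *monotone* if, for every directed curve $\gamma$, the real lifts of $\phi\gamma$ are nondecreasing. By continuity, it does not matter whether the parameter intervals are open or closed. The classes of monotone maps form the *winding cone* $\mathrm{Br}_\oplus(X)$.

**The standard order.** For $b\in\mathbb Z^{V_k}$, put $\delta b(e)=b(e(1))-b(e(0))$. Let
$$G_k=\mathbb Z^{E_k}/\delta\mathbb Z^{V_k},$$
with positive cone the image of $\mathbb Z_{\ge0}^{E_k}$. The *adjacency matrix* $M_k\colon\mathbb Z^{E_k}\to\mathbb Z^{E_{k+1}}$ has as its $(e,a)$ entry the number of times the path $f_k(e)$ traverses $a$. Since $M_k\delta b=\delta(bf_k)$, it induces a positive map $G_k\to G_{k+1}$. Put
$$D=\varinjlim(\mathbb Z^{E_k},M_k),\qquad G=\varinjlim G_k,$$
with the direct limit cones $D_+$ and $G_+$. For $h\in\mathbb Z^{E_k}$, define $\phi_h\colon X_k\to\mathbb T$ by $\phi_h(e(t))=t\,h(e)\bmod1$.

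A *dimension group* is an ordered group isomorphic to the direct limit of a sequence of groups $(\mathbb Z^n,\mathbb Z^n_{\ge0})$ under nonnegative integer matrices. It is *simple* if it has no order ideals other than $0$ and itself. Equivalently, for every positive $x\ne0$ and every $y$, there is $n\geq 1$ with $y\le nx$.

**Theorem** (Yi [Y, Theorem 3.11 and Proposition 3.16]). *Assume* (S).

1. *The rule $[h]\mapsto[\phi_h\pi_k]$ defines a group isomorphism $\iota\colon G\to\mathrm{Br}(X)$.*
2. *$\iota(G_+)=\mathrm{Br}_\oplus(X)$.*
3. *$G$ and $D$ are simple dimension groups, and the quotient map $D\to G$ takes $D_+$ onto $G_+$.*

## 2. Earlier work and what is new

Herman, Putnam and Skau [HPS] proved that the ordered cohomology of a minimal Cantor homeomorphism is a simple dimension group. Boyle and Handelman [BH] introduced the winding order for suspensions and showed that it agrees with the standard order in some cases but not in all. Forrest defined it for directed graphs (see [Y, §1]). Related homeomorphism invariants appear in [BJV] for inverse limits of wedges of circles, in [ORS] for substitution tiling spaces, and in [CH] for unbranched matchbox manifolds.

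The only proof I know of the theorem in the generality above is Yi's. The present proof replaces its two main arguments.

- **Equality of the orders.** Yi finds a small interval over which a nonconstant monotone map winds by a uniform positive amount. He covers that interval $L$ times, applies an error estimate due to Boyle [Y, Lemma 3.12], and takes $L$ large. We keep the idea of following a monotone map along lifted edges, but use a single covering and a fixed accuracy. There is no interval to locate and no uniform lower bound on winding to establish.
- **The dimension group property.** Yi proves unperforation, shows that the kernel of $D\to G$ consists of infinitesimals, and deduces Riesz interpolation by an argument of Handelman. He then invokes the Effros–Handelman–Shen characterization of dimension groups [EHS]. We replace all four steps by formula (2) below, which gives explicit nonnegative matrices with direct limit $G$.

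Part 1 is classical, and we include a standard proof for completeness. Normalizing a cochain on a spanning tree and interleaving direct systems are also standard devices. Beyond elementary facts such as path lifting for $\mathbb R\to\mathbb T$, the proof uses only the Stone–Weierstrass theorem. In particular, it does not use the cycle criteria of [BH] quoted in [Y, Lemma 3.2].

Section 3 is the entire proof. Section 4 contains two complements.

## 3. The proof

Passing to a subsequence of the graphs changes none of the objects in the theorem. By (S), we may therefore assume:

> $f_k$ maps every edge of $X_{k+1}$ onto $X_k$. Equivalently, every entry of $M_k$ is at least 1.

We use two observations.

**(A)** *A map to $\mathbb T$ that omits a value has class zero.* Indeed, $\mathbb R\to\mathbb T$ has a continuous section over the complement of a point.

**(B)** *For each $e\in E_k$ there is a directed curve $\gamma\colon[0,1]\to X$ with $\pi_k\gamma=e$.* Start with $\gamma_k=e$. If $\gamma_j$ runs inside an edge $a$ of $X_j$, choose a subinterval of an edge of $X_{j+1}$ that $f_j$ stretches once over $a$. Pull $\gamma_j$ back to a curve $\gamma_{j+1}$ in that subinterval. The curves $\gamma_j$ define $\gamma$.

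We call such a curve a *strand over $e$*. By (B), each $\pi_k$ is onto.

### Part 1: the group

Given $\psi\colon X_k\to\mathbb T$, choose for each edge $e$ a real lift $u_e\colon[0,1]\to\mathbb R$ of $\psi e$, and round:
$$w_\psi(e)=\lfloor u_e(1)\rfloor-\lfloor u_e(0)\rfloor .$$
The formula $e(t)\mapsto u_e(t)-\lfloor u_e(0)\rfloor-t\,w_\psi(e)$ defines a continuous real function on $X_k$, because at each vertex $v$ it gives the representative of $\psi(v)$ in $[0,1)$. This function lifts $\psi-\phi_{w_\psi}$. Hence
$$[\psi]=[\phi_{w_\psi}].$$

If $\phi_h=\bar g$, then $g$ is integer-valued on the vertices and $h=\delta(g|_{V_k})$. Conversely, if $h=\delta b$, then the affine extension of $b$ along the edges lifts $\phi_h$. So $[h]\mapsto[\phi_h]$ is an isomorphism $G_k\to\mathrm{Br}(X_k)$. These isomorphisms respect the bonding maps, since $w_{\phi_hf_k}=M_kh$. Thus $\iota$ is a well-defined homomorphism.

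The real functions $r\pi_k$, with $k\geq 1$ and $r\in C(X_k,\mathbb R)$, form an algebra that contains the constants and separates the points of $X$. By Stone–Weierstrass, they are uniformly dense in $C(X,\mathbb R)$.

*Surjectivity.* Given $\phi\colon X\to\mathbb T$, choose $k$ and $z\colon X_k\to\mathbb C$ with $|\exp(2\pi i\phi)-z\pi_k|<1$. Since $\pi_k$ is onto, $z$ has no zeros. The map $\psi=\frac1{2\pi}\arg z\colon X_k\to\mathbb T$ then satisfies
$$\phi=\psi\pi_k+\bar g\quad\text{for some } g\colon X\to(-\tfrac14,\tfrac14).\tag{1}$$
Therefore $[\phi]=\iota[w_\psi]$.

*Injectivity.* Suppose $\phi_h\pi_k=\bar g$. Choose $l>k$ and $r\colon X_l\to\mathbb R$ with $|g-r\pi_l|<\frac12$. Since $\pi_l$ is onto, $\phi_hf_{kl}-\bar r$ omits the value $\frac12$. By (A), $[\phi_hf_{kl}]=0$, so $[h]$ vanishes in $G_l$.

### Part 2: the order

If $h\ge0$, then $\phi_h\pi_k$ is monotone. So $\iota(G_+)\subseteq\mathrm{Br}_\oplus(X)$.

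Conversely, let $\phi$ be monotone with $[\phi]\ne0$, and write it as in (1). By (A), $\psi$ is onto. After replacing $(k,\psi)$ by $(k+1,\psi f_k)$, we may assume that $\psi$ maps *every edge* onto $\mathbb T$.

Let $\gamma$ be a strand over an edge $e\in E_k$. The function $u_e+g\gamma$ lifts $\phi\gamma$, so it is nondecreasing. As $|g|<\frac14$, this gives
$$u_e(0)-\tfrac12<u_e(t)<u_e(1)+\tfrac12\qquad(0\le t\le1).$$
Since $u_e$ takes every value mod 1, this open interval has length greater than 1. That is, $u_e(1)>u_e(0)$. Hence $w_\psi\ge0$, and $[\phi]=\iota[w_\psi]\in\iota(G_+)$.

### Part 3: the dimension group

The graph $X_k$ is connected, being the image of an edge. Choose a rooted spanning tree in it, ignoring directions. For $h\in\mathbb Z^{E_k}$, let $b_h(v)$ be the signed sum of $h$ along the tree path from the root to $v$. Define $N_k\colon\mathbb Z^{E_k}\to\mathbb Z^{E_{k+1}}$ by
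$$N_kh=M_k(h-\delta b_h)=M_kh-\delta(b_hf_k).$$
Its entries are
$$N_k(e,a)=M_k(e,a)-\tau_e(a),\tag{2}$$
where $\tau_e(a)$ is the signed number of times that the simple tree path from $f_k(e(0))$ to $f_k(e(1))$ crosses $a$. We have $\tau_e(a)\in\{-1,0,1\}$ and $M_k(e,a)\ge1$. **So $N_k$ is nonnegative.**

If $h=\delta c$, then $b_h-c$ is constant, so $N_kh=0$. Hence $N_k=s_kq_k$, where $q_k\colon\mathbb Z^{E_k}\to G_k$ is the quotient map and $s_k\colon G_k\to\mathbb Z^{E_{k+1}}$ is positive. Also, $N_kh$ and $M_kh$ differ by a coboundary, so $q_{k+1}s_k$ is the bonding map $G_k\to G_{k+1}$. Compute the limit of the sequence of positive maps
$$\mathbb Z^{E_1}\xrightarrow{q_1}G_1\xrightarrow{s_1}\mathbb Z^{E_2}\xrightarrow{q_2}G_2\xrightarrow{s_2}\cdots$$
along its even terms and along its odd terms. This gives
$$(G,G_+)\cong\varinjlim\big((\mathbb Z^{E_k},\mathbb Z_{\ge0}^{E_k}),N_k\big).$$
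So $G$ is a dimension group, and in particular $G_+\cap-G_+=\{0\}$. By definition, $D$ is a dimension group and $D_+$ maps onto $G_+$.

Finally, in either $G$ or $D$, take a positive $x\ne0$ and any $y$. Represent them at a common level $k$ by $h$ and $h'$, with $h\ge0$ and $h\ne0$. Every entry of $M_kh$ is at least 1, so $M_kh'\le nM_kh$ for large $n$. Thus $y\le nx$, and both groups are simple. ∎

## 4. Complements

### An example of formula (2)

The second graph in [Y, Example 4.4] has a loop $\alpha$ and two edges $\beta,\gamma$ joining its two vertices in opposite directions. The bonding map is
$$\alpha\mapsto\gamma\alpha\beta,\qquad\beta\mapsto\gamma,\qquad\gamma\mapsto\beta\gamma\alpha\beta .$$
Its square fixes both vertices. For the square and the tree $\{\beta\}$, we get
$$M=\begin{pmatrix}2&3&3\\1&2&1\\2&3&4\end{pmatrix},\qquad N=\begin{pmatrix}2&3&3\\1&1&1\\2&4&4\end{pmatrix}=\begin{pmatrix}2&3\\1&1\\2&4\end{pmatrix}\begin{pmatrix}1&0&0\\0&1&1\end{pmatrix}.$$
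Since $\det M=1$, we have $D\cong\mathbb Z^3$. Multiplying the two factors of $N$ in the other order gives $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)^2$. This recovers Yi's description of the ordered group $G\cong\mathbb Z^2$.

### Invariance under arbitrary homeomorphisms

A homeomorphism that preserves orientation preserves the winding cone, by definition. Yi states invariance under all homeomorphisms as an observation [Y, Observation 2.4] and uses it in [Y, Corollary 3.18]. For completeness, we prove it under (S).

**Corollary.** *Let $X$ and $Y$ be inverse limits as in Section 1 satisfying* (S), *and let $F\colon X\to Y$ be a homeomorphism. Then $F^*$ or $-F^*$ is an order isomorphism $\mathrm{Br}(Y)\to\mathrm{Br}(X)$.*

*Proof.* Pass to subsequences as in Section 3. We first record three facts, valid in either space.

- The set $\pi_k^{-1}(V_k)$ is an inverse limit of finite sets, so it is totally disconnected.
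- The preimage of an open edge has the form $C\times(0,1)$, where $C$ is totally disconnected and the slices are the interiors of the strands. Indeed, its preimage in each later graph is a finite disjoint union of open intervals, each mapped homeomorphically onto it.
- Each $y\in\pi_1^{-1}(V_1)$ is the endpoint of a strand over a level-1 edge. Indeed, at level $j$, the curves that end at $\pi_j(y)$ and project to a parametrized level-1 edge form a finite set. This set is nonempty because every vertex has an incoming edge, and an inverse limit of nonempty finite sets is nonempty. Likewise, some such strand starts at $y$.

Let $\gamma$ be a strand in $X$, and let $\beta=F\gamma|_{(0,1)}$. We claim that the injective curve $\beta$, or its reverse, is directed.

Put $Z=\pi_1^{-1}(V_1)\subset Y$. On each component of $\beta^{-1}(Y\setminus Z)$, the curve $\beta$ runs monotonically along a strand. It traverses the whole strand if both ends of the component lie in $(0,1)$. By uniform continuity of $\pi_1\beta$, only finitely many components meet a given compact subinterval. Also, $\beta^{-1}(Z)$ contains no interval, because $Z$ is totally disconnected. So $\beta^{-1}(Z)$ is discrete.

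Suppose $\beta$ changed direction at a point $y\in Z$. Then two distinct strands would both enter $y$, or both leave it. Together with a strand of the opposite kind, they would give three arcs meeting only at their common endpoint $y$. This is impossible, because $F^{-1}(y)$ has a neighbourhood of the form $C\times(0,1)$. The claim follows.

Now choose, for each $m$, a strand $\gamma_m$ over an edge of $X_m$. Infinitely many of the curves $F\gamma_m$ have the same direction $\varepsilon=\pm1$. If $\phi$ is monotone on $Y$, then $\varepsilon\,\phi F$ is nondecreasing along those $\gamma_m$. For $m>k$, the curve $\gamma_m$ contains, up to reparametrization, a strand over every edge of $X_k$. Part 2 used monotonicity along only one strand over each edge, so its argument gives
$$[\varepsilon\,\phi F]\in\iota(G_+)=\mathrm{Br}_\oplus(X).$$

Thus $\varepsilon F^*$ is positive. Similarly, $\varepsilon'(F^{-1})^*$ is positive for some sign $\varepsilon'$. Their composite is $\varepsilon\varepsilon'$ times the identity, and $-\mathrm{id}$ is not positive on a nonzero ordered group. So either both groups are zero or $\varepsilon=\varepsilon'$. In both cases $\varepsilon F^*$ is an order isomorphism. ∎
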